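\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ave}[1]{\langle #1\rangle}

\begin{document}

\title[$T(1)$ theorems without transversal regularity]{Non-homogeneous $T(1)$ theorems for singular integrals without transversal kernel regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove $T(1)$ theorems for measures of order $n>d-1$ on $\R^d$ and kernels that are regular only along the line joining their two variables. The theorem holds without loss if the high-density balls of the measure satisfy a weak packing condition. For a general measure it holds up to the factor $\log^*N$, where $N$ is the number of scales, and a power of $\log^*N$ is unavoidable even for the Lebesgue measure. For $d-1<n<d$, we also show that boundedness of the Riesz transform implies that of every odd rough singular integral.
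\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $T(1)$ theorem of David--Journ\'e \cite{DJ}, and its non-homogeneous version by Nazarov--Treil--Volberg \cite{NTV}, reduce the boundedness of a singular integral to its action on indicators of cubes. They require the kernel to be continuous, in a scale-invariant way, when either variable moves in any direction. Efforts to weaken this requirement have concentrated on the modulus of continuity $\omega$, measured by
\begin{equation}\label{eq:dini}
 \int_0^1\omega(t)\Big(1+\log\frac1t\Big)^\alpha\frac{dt}{t}<\infty .
\end{equation}
For the Lebesgue measure, $\alpha=\frac12$ suffices by the work of Figiel \cite{Figiel} and Deng--Yan--Yang \cite{DYY}. Grau de la Herr\'an and Hyt\"onen \cite{GH} reached the same exponent for non-doubling measures. Recently, Li \cite{Li} obtained $\alpha=0$ for the Lebesgue measure.

Many natural kernels have no modulus of continuity at all. Two examples are
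\begin{equation}\label{eq:examples}
 \frac{\Omega(x-y)}{|x-y|^n}
 \qquad\text{and}\qquad
 \frac{\Omega(x-y)}{|x-y|^n}\int_0^1a(tx+(1-t)y)\,dt,
\end{equation}
where $a$ and $\Omega$ are bounded Borel functions and $\Omega$ is homogeneous of degree zero. For the Lebesgue measure, boundedness criteria for such operators go back to Christ--Journ\'e \cite{CJ} and Hofmann \cite{Hofmann}. They combine an averaged smoothness of the single-scale pieces $T_j$ with uniform control of the oscillation of the kernel or of the functions $T_j1$. For a singular measure this uniform control is in general not available, and we are not aware of any earlier $T(1)$ theorem that covers \eqref{eq:examples}.

The kernels \eqref{eq:examples} do remain regular in one direction, that of the line through $x$ and $y$. In this paper we determine how much of the $T(1)$ theorem survives when this is the only regularity.

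Let $d\ge2$ and $d-1<n\le d$, and let $\mu$ be a Borel measure on $\R^d$ with $\mu(B(x,\rho))\le\rho^n$ for all open balls. Fix $\delta\in(0,1]$. A Borel kernel $K$ is called \emph{admissible} if $|K(x,y)|\le|x-y|^{-n}$ and
\begin{equation}\label{eq:line}
 |K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\frac{|x-x'|^\delta}{|x-y|^{n+\delta}}
\end{equation}
whenever $|x-x'|\le\frac12|x-y|$ and \emph{the points $x,x',y$ are collinear}. Nothing beyond measurability relates the values of $K$ on different lines. Up to constants, the kernels \eqref{eq:examples} are admissible.

We work with truncated kernels and seek uniform bounds. Thus we assume that $K$ \emph{has $N$ scales} for some $N\ge2$, meaning that it vanishes unless $2^{j_0}\le|x-y|\le2^{j_0+N-1}$ for some $j_0\in\Z$. Put $Tf(x)=\int K(x,y)f(y)\,d\mu(y)$, and let $T^*$ be the transpose. The $T(1)$ conditions are
\begin{equation}\label{eq:test}
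 \|T1_Q\|_{L^2(\mu)}+\|T^*1_Q\|_{L^2(\mu)}\le\mu(Q)^{1/2}\qquad\text{for all cubes }Q.
\end{equation}
Fix a smooth radial $\eta\ge0$, supported in $\frac12\le|x|\le2$, with $\sum_j\eta(2^{-j}x)=1$ for $x\ne0$. Let $T_j$ have the kernel $K_j(x,y)=\eta(2^{-j}(x-y))K(x,y)$. Constants $c,C$ depend only on $d,n,\delta$.

The \emph{packing constant} of a sequence of Borel sets $X=(X_j)_{j\in\Z}$ is the least number $[X]$ such that
\[
 \sum_j\mu\big(\{z\in X_j:B(z,2^{j+3})\subset R\}\big)\le[X]\,\mu(R)\qquad\text{for all cubes }R .
\]
Let $\osc_j(z,k)$ be the supremum of $|T_j1(x)-T_j1(x')|+|T_j^*1(x)-T_j^*1(x')|$ over $x,x'\in B(z,2^{j+2})$ with $|x-x'|\le2^{j-k}$. Our first result asks for Dini continuity of these functions only, and allows it to fail on sets with exponentially large packing constants.

\begin{theorem}\label{thm:T1}
Let $K$ be admissible and satisfy \eqref{eq:test}. Suppose that, for some $\omega_1\ge\omega_2\ge\dots\ge0$, the sets $X^k_j=\{z:\osc_j(z,k)>\omega_k\}$ satisfy $[X^k]\le2^k$ for all $k\ge1$. Then
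\[
 \|T\|_{L^2(\mu)\to L^2(\mu)}\le C\Big(1+\sum_k\omega_k\Big).
\]
\end{theorem}

For a large class of non-doubling measures the extra hypothesis is automatic. Let $\Phi(\lambda)$ be the packing constant of the sets $\{z:\mu(B(z,2^{j+3}))>\lambda2^{jn}\}$.

\begin{corollary}\label{cor:thin}
Every admissible kernel with \eqref{eq:test} satisfies
\[
 \|T\|_{L^2(\mu)\to L^2(\mu)}\le C\Big(1+\int_0^\infty\log^+\Phi(\lambda)\,d\lambda\Big).
\]
\end{corollary}

\begin{proof}[Proof assuming Theorem~\ref{thm:T1}]
The size bound gives $\osc_j(z,k)\le2^{n+2}2^{-jn}\mu(B(z,2^{j+3}))$. Let $\lambda_k=\inf\{\lambda>0:\Phi(\lambda)\le2^k\}$. By monotone convergence $\Phi(\lambda_k)\le2^k$, so we may take $\omega_k=2^{n+2}\lambda_k$. Finally,
$\sum_k\lambda_k=\int_0^\infty\#\{k:\lambda<\lambda_k\}\,d\lambda\le\int_0^\infty\log_2^+\Phi(\lambda)\,d\lambda$.
\end{proof}

Since $\Phi(\lambda)=0$ for $\lambda\ge8^n$, a bound $\Phi(\lambda)\le\exp(\lambda^{-a})$ with $a<1$ is enough. For a general measure the theorem very nearly holds as well. Let $\log^*N$ be the number of times $\log_2$ must be applied to $N$ to reach a number at most $1$. The size bound alone gives $\|T\|\le CN$.

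\begin{theorem}\label{thm:logstar}
Every admissible kernel with $N$ scales and \eqref{eq:test} satisfies
$\|T\|_{L^2(\mu)\to L^2(\mu)}\le C\log^*N$.
\end{theorem}

This tower-type loss is genuine.

\begin{theorem}\label{thm:counter}
Let $n=d$, and let $\mu$ be the Lebesgue measure, suitably normalised.
\begin{enumerate}
\item For every large $N$ there is an admissible kernel with $N$ scales, satisfying \eqref{eq:test} and $T1=T^*1=0$, for which $\|T\|_{L^2\to L^2}\ge c\sqrt{\log^*N}$.
\item Let $\omega$ be a modulus of continuity for which \eqref{eq:dini} fails with $\alpha=0$. There are admissible kernels with \eqref{eq:test}, with $T1=T^*1=0$ and with arbitrarily large norm, that satisfy the standard continuity estimate in all directions with modulus $\omega$.
\end{enumerate}
\end{theorem}

Part (2) shows that the summability of $\omega_k$ in Theorem~\ref{thm:T1} cannot be relaxed, even if all the sets $X^k_j$ are empty. The restriction $n>d-1$ is also sharp: for $n\le d-1$ the factor in Theorem~\ref{thm:logstar} becomes $N$ (Remark~\ref{rem:sphere}).

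For antisymmetric kernels, the testing conditions can be replaced by a geometric one. The Wolff energy of a measure $\nu$ is
\[
 W(\nu)=\int\int_0^\infty\Big(\frac{\nu(B(x,\rho))}{\rho^n}\Big)^2\frac{d\rho}{\rho}\,d\nu(x).
\]

\begin{theorem}\label{thm:wolff}
Suppose that $W(\mu|_Q)\le A^2\mu(Q)$ for all cubes $Q$. Then every antisymmetric admissible kernel satisfies $\|T\|_{L^p(\mu)\to L^p(\mu)}\le CA$ for $\frac32\le p\le3$.
\end{theorem}

For kernels that are H\"older continuous in all directions, the $L^2$ bound is known from Mateu--Prat--Verdera \cite{MPV} and Eiderman--Nazarov--Volberg \cite{ENV}.

\begin{corollary}\label{cor:riesz}
Let $d-1<n<d$, and suppose that the Riesz transform, with kernel $(x-y)/|x-y|^{n+1}$, is bounded on $L^2(\mu)$. Then so is the singular integral with any antisymmetric admissible kernel, in particular with either kernel \eqref{eq:examples} for odd $\Omega$. For all other admissible kernels, \eqref{eq:test} implies boundedness on $L^2(\mu)$.
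\end{corollary}

\begin{proof}[Proof assuming Theorems~\ref{thm:T1} and \ref{thm:wolff}]
Boundedness here means uniform boundedness of the truncations. Jaye, Nazarov, Reguera and Tolsa \cite[Theorem 1.1]{JNRT} proved that, for non-atomic $\mu$ and $d-1<n<d$, the Riesz transform is bounded on $L^2(\mu)$ if and only if $W(\mu|_Q)\le A^2\mu(Q)$ for some $A$ and all cubes $Q$. Theorem~\ref{thm:wolff} therefore applies to the smooth truncations. The sharp ones differ from these by at most a multiple of the centred maximal function. Chebyshev's inequality gives $\Phi(\lambda)\le CA^2\lambda^{-2}$, so Corollary~\ref{cor:thin} applies too.
\end{proof}

Three limitations should be stated. We do not determine the exact power of $\log^*N$. Our counterexamples are not of convolution type, and we do not know whether the loss occurs for the first kernel in \eqref{eq:examples}. Finally, we assume H\"older rather than Dini regularity along lines, so our results do not contain those of \cite{GH,Li}, which in turn do not apply to \eqref{eq:examples}.

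The proofs use several known ideas. These are the mollification of rough kernels at each scale \cite{DR}, the energy method for projections of measures (see \cite{Mattila}), and random dyadic systems with good and bad cubes \cite{NTV,Hytonen}. The grouping of scales into blocks of doubling length, which gives a plain Dini sum, appears in \cite{Li}. The additional step here is a representation by paraproducts whose symbols are truncated at a freely chosen sequence of heights. Doubling heights give Theorem~\ref{thm:T1}, and exponentiating them gives Theorem~\ref{thm:logstar}.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} fixes the dyadic notation. In Section~\ref{sec:xray} we turn regularity along lines into an $L^2$ smoothing estimate. The representation is derived in Section~\ref{sec:id}, and its terms are estimated in Section~\ref{sec:est}, which proves Theorems~\ref{thm:T1} and \ref{thm:logstar}. Section~\ref{sec:counter} contains the counterexamples, and Section~\ref{sec:anti} the proof of Theorem~\ref{thm:wolff}.

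\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the norm of $L^2(\mu)$ and for the corresponding operator norm, and $\pair fg=\int fg\,d\mu$. A random dyadic system is obtained by translating each standard dyadic cube $I$ by $\sum_{2^j<\ell(I)}2^j\sigma_j$, where the $\sigma_j\in\{0,1\}^d$ are independent and uniformly distributed.

In a fixed system, $I^{(a)}$ is the $a$th ancestor of $I$, and $\ave f_I$ is the $\mu$-average of $f$ on $I$ (zero if $\mu(I)=0$). Let $E_l$ be the conditional expectation on the cubes of side $2^l$, and put
\[
 D_l=E_{l-1}-E_l,\qquad D_I=1_ID_l\quad\text{if }\ell(I)=2^l .
\]
Whenever $I$ and $l$ occur together, it is understood that $\ell(I)=2^l$. Let $M$ be the dyadic maximal operator. We use the Carleson embedding theorem in this form: if $w_J\ge0$ and $\sum_{J'\subseteq J}w_{J'}\le A\mu(J)$ for all dyadic $J$, then
\begin{equation}\label{eq:carleson}
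 \sum_Jw_J\inf_J(Mf)^p\le C_pA\|f\|_{L^p(\mu)}^p,\qquad1<p<\infty .
\end{equation}
For differences of averages, the hypothesis is needed only on a limited range of scales.

\begin{lemma}\label{lem:window}
Let $1\le a<b$ be integers, and let $w_I\ge0$ satisfy
\[
 \sum_{I:\,I^{(a)}\subseteq J\subsetneq I^{(a+b)}}w_I\le A\mu(J)\qquad\text{for all dyadic }J .
\]
Then $\sum_Iw_I|\ave f_{I^{(a)}}-\ave f_{I^{(b)}}|^2\le CA\|f\|^2$.
\end{lemma}

\begin{proof}
For $m\in\Z$, consider the cubes $I$ with $mb\le l+a<(m+1)b$, and put $f_m=(E_{mb}-E_{(m+2)b})f$. For these cubes the difference of averages is unchanged if $f$ is replaced by $f_m$, so it is at most $2\inf_{I^{(a)}}Mf_m$. Attach the weight $w_I$ to $I^{(a)}$. These weights satisfy the Carleson condition on cubes of side less than $2^{(m+1)b}$ by assumption, and hence on all cubes. Apply \eqref{eq:carleson}, and use $\sum_m\|f_m\|^2\le2\|f\|^2$.
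\end{proof}

\subsection{A finitary set-up}
All hypotheses are invariant under dyadic dilations, with the natural normalisation of $\mu$ and $K$. We may therefore assume that $T=\sum_{j=1}^NT_j$. In particular, $T$ is bounded a priori. We write $T_{\le i}=\sum_{j\le i}T_j$ and $T_{>i}=T-T_{\le i}$.

Let $r$ be a multiple of $4$, taken sufficiently large in terms of $d,n,\delta$. A cube $I$ is \emph{good} if
\begin{equation}\label{eq:good}
 \dist(I,\partial I^{(a)})\ge2^{4+a/2}\ell(I)\qquad\text{for all }a\ge r,
\end{equation}
and \emph{bad} otherwise. The probability of being bad is at most $C2^{-r/2}$. This event depends only on the $\sigma_j$ with $2^j\ge\ell(I)$, so it is independent of the position of $I$. Hence
\begin{equation}\label{eq:bad}
 \mathbb E\sum_{I\text{ bad}}\|D_If\|^2\le C2^{-r/2}\|f\|^2 .
\end{equation}
Let $\G$ be the set of good cubes with $2^{-N}<\ell(I)\le2^N$. A function is \emph{good} if $f=\sum_{I\in\G}D_If$. In this case $\ave f_J=0$ whenever $\ell(J)\ge2^N$.

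\section{Smoothing by the X-ray transform}\label{sec:xray}

Let $L(x,y)$ be the line through $x$ and $y$. For a finite complex measure $\sigma$, put $\|\sigma\|_*^2=\int|\hat\sigma(\xi)|^2|\xi|^{-1}d\xi$.

\begin{lemma}\label{lem:xray}
Let $\sigma_1,\sigma_2$ be complex measures with disjoint compact supports, and let $\psi$ be a bounded Borel function on the space of lines. Then
\[
 \Lambda_\psi(\sigma_1,\sigma_2):=\iint\frac{\psi(L(x,y))}{|x-y|^{d-1}}\,d\sigma_1(x)\,d\sigma_2(y)
\]
satisfies $|\Lambda_\psi(\sigma_1,\sigma_2)|\le C\sup|\psi|\,\|\sigma_1\|_*\|\sigma_2\|_*$.
\end{lemma}

\begin{proof}
First let $\sigma_i$ have smooth densities $F_i$, and put $X_\theta F(z)=\int_\R F(z+t\theta)\,dt$. In polar coordinates centred at $x$,
\[
 \Lambda_\psi=\frac12\int_{S^{d-1}}\int_{\theta^\perp}\psi(z+\R\theta)\,X_\theta F_1(z)\,X_\theta F_2(z)\,dz\,d\theta .
\]
The Fourier transform of $X_\theta F$ is the restriction of $\hat F$ to $\theta^\perp$. Thus $\int\|X_\theta F\|_{L^2(\theta^\perp)}^2d\theta=c\|F\|_*^2$, and Cauchy--Schwarz gives the claim.

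For general measures and continuous $\psi$, mollify and pass to the limit. The resulting inequality bounds the total variation of the image of $|x-y|^{1-d}\,d\sigma_1\,d\sigma_2$ under $L$. It therefore holds for Borel $\psi$ as well.
\end{proof}

Fix $\beta\in(d-1,n)$ and a smooth probability density $\phi$ supported in the unit ball. For $0<\tau\le\frac14$, let $T_j^\tau$ have the kernel
\[
 K_j^\tau(x,y)=\iint K_j(x+\tau2^ju,\,y+\tau2^jv)\phi(u)\phi(v)\,du\,dv .
\]
This kernel vanishes for $|x-y|>\frac52 2^j$. It is bounded by $C2^{-jn}$, and it is Lipschitz with constant $C\tau^{-1}2^{-j(n+1)}$.

\begin{proposition}\label{prop:smooth}
There is $\eps\in(0,1]$ with the following property. Let $\nu$ be any locally finite measure, and put
\[
 V_j(x)=2^{j(\beta-n)}\int_{|x-y|\le3\cdot2^j}|x-y|^{-\beta}\,d\nu(y).
\]
Then
\[
 \Big|\iint(K_j-K_j^\tau)(x,y)f(y)g(x)\,d\nu(y)\,d\nu(x)\Big|\le C\tau^{2\eps}\|f\|_{L^2(V_j\nu)}\|g\|_{L^2(V_j\nu)} .
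\]
\end{proposition}

\begin{proof}
By scaling, let $j=0$. Write $|||f|||=\|f\|_{L^2(V_0\nu)}$. Schur's test gives
\begin{equation}\label{eq:schur}
 \iint_{|x-y|\le3}|f(y)g(x)|\,d\nu\,d\nu\le C|||f|||\,|||g|||,
\end{equation}
so we may assume that $\tau$ is small. By admissibility, $|K_0(x,y)-K_0(x',y')|\le C(|x-x'|+|y-y'|)^\delta$ whenever the four points are collinear.

Partition $\R^d$ into cubes of side $h$, where $\tau\le h\le(100\sqrt d)^{-1}$. Consider a pair of cubes $A,B$, with centres $x_A,x_B$, such that $K_0-K_0^\tau$ does not vanish on $A\times B$. Then $\frac14\le|x-y|\le3$ on $3A\times3B$. Let $p_L$ be the orthogonal projection onto the line $L$, and put
\[
 \psi(L)=|x_A-x_B|^{d-1}K_0(p_Lx_A,\,p_Lx_B).
\]
For $x\in3A$, $y\in3B$ and $L=L(x,y)$, we have $|p_Lx_A-x|+|p_Lx_B-y|\le Ch$. Hence
\[
 K_0(x,y)=\psi(L(x,y))|x-y|^{1-d}+O(h^\delta).
\]
We insert this both in $K_0$ and in the definition of $K_0^\tau$. By \eqref{eq:schur}, the errors from all pairs $A,B$ add up to at most $Ch^\delta|||f|||\,|||g|||$. The main term for the pair $A,B$ is
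\[
 \Lambda_\psi(\sigma_1,\sigma_2)-\Lambda_\psi(\phi_\tau*\sigma_1,\phi_\tau*\sigma_2),\qquad\sigma_1=g1_A\nu,\quad\sigma_2=f1_B\nu,
\]
where $\phi_\tau=\tau^{-d}\phi(\cdot/\tau)$. For $\alpha\in\{d-1,\beta\}$, the Fourier formula for Riesz energies gives
\[
 \int|\hat\sigma_1|^2|\xi|^{\alpha-d}d\xi\le C\iint_{A\times A}\frac{|g(x)g(y)|}{|x-y|^\alpha}\,d\nu\,d\nu\le C|||g1_A|||^2 .
\]
Put $\gamma=\beta-d+1\in(0,1)$. Since $|1-\hat\phi(\tau\xi)|^2\le C(\tau|\xi|)^\gamma$, we obtain
\[
 \|\sigma_1\|_*\le C|||g1_A|||,\qquad\|\sigma_1-\phi_\tau*\sigma_1\|_*\le C\tau^{\gamma/2}|||g1_A|||,
\]
and likewise for $\sigma_2$. By Lemma~\ref{lem:xray}, the main term is at most $C\tau^{\gamma/2}|||g1_A|||\,|||f1_B|||$.

Each cube belongs to at most $Ch^{-d}$ pairs. The total is therefore at most $C(h^\delta+h^{-d}\tau^{\gamma/2})|||f|||\,|||g|||$. Choose $h=\tau^{\gamma/(2d+2\delta)}$.
\end{proof}

\begin{corollary}\label{cor:smooth}
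For every dyadic system and all $k\ge0$,
\begin{equation}\label{eq:R}
 \|(1-E_{j-k})T_j\|+\|T_j(1-E_{j-k})\|\le C2^{-\eps k}.
\end{equation}
\end{corollary}

\begin{proof}
For $\nu=\mu$ we have $V_j\le C$, because $\beta<n$. Hence $\|T_j-T_j^\tau\|\le C\tau^{2\eps}$. The Lipschitz bound and Schur's test give $\|(1-E_{j-k})T_j^\tau\|\le C\tau^{-1}2^{-k}$. Take $\tau=2^{-2-k/2}$, decreasing $\eps$ so that $\eps\le\frac12$. The second term is handled by transposition.
\end{proof}

The next two sections use only \eqref{eq:R} and the size bound. Theorems~\ref{thm:T1} and \ref{thm:logstar} thus hold for all kernels with these two properties. We record a consequence of \eqref{eq:R}:
\begin{equation}\label{eq:tail}
 \|D_lT_{>l+m}\|\le C2^{-\eps m},\qquad m\ge0 .
\end{equation}

\section{Dyadic representation: identities}\label{sec:id}

In this section and the next we assume \eqref{eq:test}.

\begin{lemma}\label{lem:onescale}
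For all $i\in\Z$, we have $\|T_{\le i}E_i\|+\|TD_i\|\le C$. The same holds for $T^*$.
\end{lemma}

\begin{proof}
Let $\ell(Q)=2^i$. Then $T_{\le i}1_Q$ is supported in $5Q$, and $|T_{>i}1_Q|\le C2^{-in}\mu(Q)$. Therefore
\[
 \|T_{\le i}1_Q\|\le\|T1_Q\|+C2^{-in}\mu(Q)\mu(5Q)^{1/2}\le C\mu(Q)^{1/2}.
\]
The cubes $5Q$ have bounded overlap, which gives the first bound. For the second, write $TD_i=T_{\le i-1}E_{i-1}D_i+T_{>i-1}(1-E_i)D_i$ and use \eqref{eq:R}.
\end{proof}

\begin{lemma}\label{lem:good}
Suppose that $|\pair{Tf}g|\le A\|f\|\|g\|$ for all good $f,g$ in every dyadic system. Then $\|T\|\le C+2A$.
\end{lemma}

\begin{proof}
We have $\|TE_N\|\le C$ by Lemma~\ref{lem:onescale}, and $\|T(1-E_{-N})\|\le C$ by \eqref{eq:R}. The same is true for $T^*$. Hence $\|T-PTP\|\le C$ for $P=E_{-N}-E_N$.

Let $\|f\|=\|g\|=1$. Split $Pf$ and $Pg$ into their good and bad parts, and take expectations. By \eqref{eq:bad},
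$|\pair{Tf}g|\le C+A+C2^{-r/4}\|T\|$. For large $r$ the last term is at most $\frac12\|T\|$, which is finite.
\end{proof}

Now fix even integers $r=a_0<a_1<\cdots$ such that
\begin{equation}\label{eq:heights}
 \sum_{q\ge0}a_{q+1}2^{-\eps a_q/2}\le C .
\end{equation}
For $I\in\G$ and $q\ge0$, define the truncated symbol $b_{I,q}$ and the associated form:
\[
 b_{I,q}=D_IT_{\le l+a_q/2}1,\qquad
 \Pi_q(f,g)=\sum_{I\in\G}\big(\ave f_{I^{(a_q)}}-\ave f_{I^{(a_{q+1})}}\big)\pair{b_{I,q}}g .
\]
Let $\widetilde\Pi_q$ be defined in the same way from $T^*$.

\begin{proposition}\label{prop:rep}
For good functions $f$ and $g$,
\[
 \pair{Tf}g=\sum_q\Pi_q(f,g)+\sum_q\widetilde\Pi_q(g,f)+O(\|f\|\|g\|).
\]
Only the terms with $a_q<2N$ can be non-zero.
\end{proposition}

\begin{proof}
Expand $\pair{Tf}g=\sum_{i,l}\pair{TD_if}{D_lg}$. The terms with $|i-l|\le r$ contribute $O(\|f\|\|g\|)$, by Lemma~\ref{lem:onescale}. By symmetry, it remains to treat $i=l+a+1$ with $a\ge r$.

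For $a_q\le a<a_{q+1}$, replace $T$ by $T_{\le l+a_q/2}$. By \eqref{eq:tail} and \eqref{eq:heights}, the total error is at most
\[
 C\sum_q\sum_{a=a_q}^{a_{q+1}-1}2^{-\eps a_q/2}\sum_l\|D_{l+a+1}f\|\|D_lg\|\le C\|f\|\|g\| .
\]
The kernel of $T_{\le l+a_q/2}$ vanishes at distances greater than $2^{l+a_q/2+1}$. If $I\in\G$, then by \eqref{eq:good} all points within this distance of $I$ lie in $I^{(a)}$, where $D_{l+a+1}f$ is constant. Thus
\[
 \pair{T_{\le l+a_q/2}D_{l+a+1}f}{D_Ig}=\big(\ave f_{I^{(a)}}-\ave f_{I^{(a+1)}}\big)\pair{b_{I,q}}g .
\]
The sum over $a$ telescopes and gives $\Pi_q(f,g)$. If $a_q\ge2N$, both averages in $\Pi_q$ vanish.
\end{proof}

The same support argument brings in the testing condition. If $I\in\G$ and $I^{(a_q)}\subseteq J$, then
\begin{equation}\label{eq:local}
 b_{I,q}=D_IT1_J-e_{I,q}^J,\qquad e^J_{I,q}:=D_IT_{>l+a_q/2}1_J .
\end{equation}
By \eqref{eq:test} and \eqref{eq:tail},
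\begin{equation}\label{eq:localbounds}
 \sum_I\|D_IT1_J\|^2\le\mu(J),\qquad\sum_{\ell(I)=2^l}\|e^J_{I,q}\|^2\le C2^{-\eps a_q}\mu(J)\quad\text{for each }l .
\end{equation}

\section{Dyadic representation: estimates}\label{sec:est}

By Lemma~\ref{lem:good}, Proposition~\ref{prop:rep} and symmetry, it suffices to bound $\sum_q\Pi_q(f,g)$ for good $f,g$. Sums over $I$ range over $\G$. We repeatedly use that, if $h_I=D_Ih_I$ and $c_I$ are scalars, then
\[
 \Big|\sum_Ic_I\pair{h_I}g\Big|\le\Big(\sum_I|c_I|^2\|h_I\|^2\Big)^{1/2}\|g\| .
\]

\subsection{Arbitrary measures: proof of Theorem~\ref{thm:logstar}}
Take $a_{q+1}=2\lceil2^{\eps a_q/4}\rceil$. For large $r$ this sequence satisfies \eqref{eq:heights} and $a_{q+2}\ge2^{a_q}$. Hence at most $C\log^*N$ values of $q$ have $a_q<2N$.

For a fixed $J$, the cubes $I$ with $I^{(a_q)}\subseteq J\subsetneq I^{(a_q+a_{q+1})}$ have $a_{q+1}$ possible sizes. By \eqref{eq:local} and \eqref{eq:localbounds}, the sum of $\|b_{I,q}\|^2$ over these cubes is at most
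\[
 C(1+a_{q+1}2^{-\eps a_q})\mu(J)\le C\mu(J).
\]
Lemma~\ref{lem:window} now gives $|\Pi_q(f,g)|\le C\|f\|\|g\|$ for each $q$. \qed

\subsection{The regular and irregular parts of the symbols}
We turn to Theorem~\ref{thm:T1}. Take $a_q=2^qr$, and put $k_q=\lfloor\eps a_q/8\rfloor$. For large $r$ we have $k_q\ge1$, and the monotonicity of $\omega_k$ gives
\begin{equation}\label{eq:condense}
 \sum_{q\ge1}a_q\omega_{k_q}\le C\sum_k\omega_k .
\end{equation}

Let $q\ge1$ and $j\in\Z$. A dyadic cube $P$ of side $2^{j-a_q/4}$ has diameter at most $2^{j-k_q}$. Call it \emph{regular} if the oscillation of $T_j1$ on $P$ is at most $\omega_{k_q}$, and \emph{irregular} otherwise. If $P$ is irregular, every point within distance $2^{j+1}$ of $P$ belongs to $X_j^{k_q}$. Put
\[
 u_{j,q}=\sum_{P\text{ regular}}1_P\big(T_j1-\ave{T_j1}_P\big),\qquad
 v_{j,q}=\sum_{P\text{ irregular}}1_P\big(T_j1-\ave{T_j1}_P\big).
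\]
Then $b_{I,q}-b_{I,q-1}=U_{I,q}+V_{I,q}$, where
\[
 U_{I,q}=\sum_{a_q/4<k\le a_q/2}D_Iu_{l+k,q},\qquad V_{I,q}=\sum_{a_q/4<k\le a_q/2}D_Iv_{l+k,q}.
\]

\begin{lemma}\label{lem:U}
If $I$ ranges over subcubes of $J$ of at most $a_q$ consecutive sizes, then
$\big(\sum_I\|U_{I,q}\|^2\big)^{1/2}\le2a_q\omega_{k_q}\mu(J)^{1/2}$.
\end{lemma}

\begin{proof}
The left side equals $\|\sum_IU_{I,q}\|$. Collect the terms of this sum according to $j=l+k$, which takes at most $2a_q$ values. For each $j$ we get an orthogonal projection of $1_Ju_{j,q}$, and $|u_{j,q}|\le\omega_{k_q}$ almost everywhere.
\end{proof}

\begin{lemma}\label{lem:V}
For every dyadic $J$, we have
$\big(\sum_{I^{(a_q)}\subseteq J}\|V_{I,q}\|^2\big)^{1/2}\le Ca_q2^{-\eps a_q/8}\mu(J)^{1/2}$.
\end{lemma}

\begin{proof}
Fix $k\in(a_q/4,a_q/2]$. Let $\mathcal I_j$ consist of the cubes $I\in\G$ of side $2^{j-k}$ that satisfy $I^{(a_q)}\subseteq J$ and lie in an irregular cube of side $2^{j-a_q/4}$. Let $Z_j$ be the open $2^{j+1}$-neighbourhood of their union.

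Then $Z_j\subset X_j^{k_q}$. Moreover, \eqref{eq:good} shows that $B(z,2^{j+3})\subset J$ for all $z\in Z_j$. The packing hypothesis therefore gives $\sum_j\mu(Z_j)\le2^{k_q}\mu(J)$.

For $I\in\mathcal I_j$ we have $D_Iv_{j,q}=D_IT_j1_{Z_j}$, and the other cubes contribute nothing. By \eqref{eq:R},
\[
 \sum_j\sum_{I\in\mathcal I_j}\|D_Iv_{j,q}\|^2\le C2^{-2\eps k}\sum_j\mu(Z_j)\le C2^{-\eps a_q/4}\mu(J).
\]
Take square roots and sum over $k$.
\end{proof}

\subsection{The paraproduct: proof of Theorem~\ref{thm:T1}}
Put $B_I=b_{I,0}+\sum_{q\ge1}U_{I,q}$. Summation by parts in $q$ gives
\begin{equation}\label{eq:three}
\begin{split}
 \sum_q\Pi_q(f,g)=\sum_I\ave f_{I^{(r)}}\pair{B_I}g
 &+\sum_{q\ge1}\sum_I\big(\ave f_{I^{(a_q)}}-\ave f_{I^{(r)}}\big)\pair{U_{I,q}}g\\
 &+\sum_{q\ge1}\sum_I\ave f_{I^{(a_q)}}\pair{V_{I,q}}g .
\end{split}
\end{equation}
The second sum is at most $C\sum_k\omega_k\|f\|\|g\|$, by Lemmas~\ref{lem:window} and \ref{lem:U} and \eqref{eq:condense}. The third is at most $C\|f\|\|g\|$, by Lemma~\ref{lem:V} and \eqref{eq:carleson}. For the first, by \eqref{eq:carleson} again, it is enough to show that
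\begin{equation}\label{eq:B}
 \Big(\sum_{I^{(r)}\subseteq J}\|B_I\|^2\Big)^{1/2}\le C\Big(1+\sum_k\omega_k\Big)\mu(J)^{1/2}.
\end{equation}

For each such $I$, write $J=I^{(a)}$, and define $q(I)$ by $a_{q(I)}\le a<a_{q(I)+1}$. Then
\[
 B_I=b_{I,q(I)}-\sum_{1\le q\le q(I)}V_{I,q}+\sum_{q>q(I)}U_{I,q}.
\]
By \eqref{eq:local} and \eqref{eq:localbounds},
\[
 \sum_I\|b_{I,q(I)}\|^2\le C\Big(1+\sum_qa_{q+1}2^{-\eps a_q}\Big)\mu(J)\le C\mu(J).
\]
For a fixed $q$, the cubes with $q\le q(I)$ satisfy $I^{(a_q)}\subseteq J$, so Lemma~\ref{lem:V} applies to them. The cubes with $q>q(I)$ have at most $a_q$ consecutive sizes, so Lemma~\ref{lem:U} applies to them. The triangle inequality in $q$ and \eqref{eq:condense} give \eqref{eq:B}. \qed

\section{The counterexamples}\label{sec:counter}

We now use the Lebesgue measure and $n=d$. We verify all hypotheses up to dimensional constants, which are removed at the end by normalising the measure and the kernel. Let $t_i=1$ for part (1) of Theorem~\ref{thm:counter}. For part (2), normalise $\omega(1)=1$ and let $t_i=\omega(2^{-i})$. In both cases $t_i\le1$ and $\sum_it_i=\infty$.

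\subsection{The blocks}
Let $Q_0=[-\frac12,\frac12)^d$, and let $\mathcal S$ be the space of real smooth functions with mean zero and compact support in the interior of $Q_0$. The first step is that a kernel living on a large scale can produce any prescribed element of $\mathcal S$ as its value on $1$.

\begin{lemma}\label{lem:block}
Let $b\in\mathcal S$, $B=\|b\|_{C^3}$ and $\rho\ge4\sqrt d$. There is an operator $S=S_\rho[b]$ with $S1=b$ and $S^*1=0$, whose kernel $s$ has the following properties.
\begin{enumerate}
\item It is supported in $\{|x|,|y|\le3\rho,\ \rho/4\le|x-y|\le3\rho\}$, and $|s|\le CB\rho^{-d}$.
\item It is Lipschitz with constant $CB\rho^{-d}$.
\item When $x$ and $y$ are restricted to any one line, it is Lipschitz with constant $CB\rho^{-d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=1$. Let $h$ be the constant multiple of $(-\Delta)^{1/2}b$ for which $\int h(z)|x-z|^{1-d}dz=b(x)$. Then $|h(z)|+|\nabla h(z)|\le C(1+|z|)^{-d-1}$.

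Let $H(x,y)$ be the integral of $h$ over the line $L(x,y)$. It is bounded, and it is constant when $x,y$ move on a fixed line. If $|x|,|y|\le3\rho$ and $|x-y|\ge\rho/2$, differentiation under the integral gives $|\nabla H|\le C\int_{L(x,y)}(1+|z|)^{-d}\le C$.

Choose a smooth $\chi$ supported in $B(0,\frac12)$ and equal to $1$ on $B(0,\frac14)$. Choose a smooth $\psi$ supported in $[1,2]$ with $\int\psi=\frac12$. Put
\[
 s_0(x,y)=\chi\Big(\frac x\rho\Big)\,\frac1\rho\,\psi\Big(\frac{|x-y|}\rho\Big)\frac{H(x,y)}{|x-y|^{d-1}} .
\]
This kernel has properties (1)--(3). In polar coordinates,
\[
 \int s_0(x,y)\,dy=\frac{\chi(x/\rho)}2\int_{S^{d-1}}H(x,x+\theta)\,d\theta=\chi\Big(\frac x\rho\Big)\int\frac{h(z)\,dz}{|x-z|^{d-1}}=b(x).
\]
In the same way,
\[
 e(y):=\int s_0(x,y)\,dx=\int\frac{h(y+w)}{|w|^{d-1}}\int_\R\chi\Big(\frac y\rho+t\frac w{|w|}\Big)\psi(|t|)\,dt\,dw .
\]
The function $e$ is supported in $\rho/2\le|y|\le5\rho/2$. The decay of $h$ and $\nabla h$ gives $|e|+|\nabla e|\le C\rho^{1-d}\le C/\rho$. Also $\int e=\int b=0$.

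Let $\chi_1$ be smooth, supported in $B(0,\frac14)$, with integral $1$. Then $s(x,y)=s_0(x,y)-\rho^{-d}\chi_1(x/\rho)e(y)$ has all the required properties.
\end{proof}

For a cube $R$, let $f_R$ and $T_R$ denote the copies of a function $f$ and an operator $T$ under the homothety taking $Q_0$ to $R$. Thus $T_Rf_R=(Tf)_R$.

A \emph{block} is an operator $(S_{2^i}[b])_R$ with $\|b\|_{C^3}\le t_i$ and $\ell(R)$ a power of $2$. Its \emph{radius} is $\varrho=2^i\ell(R)$. Its \emph{host} is the cube of side $8\varrho$ concentric with $R$. A \emph{model operator} is a finite sum $T$ of blocks with the following two properties:
\begin{itemize}
\item the hosts lie in $Q_0$, and hosts of equal size are disjoint;
\item $|T^{\le\varrho}1|\le1$ for every $\varrho$, where $T^{\le\varrho}$ is the sum of the blocks of radius at most $\varrho$.
\end{itemize}

\begin{lemma}\label{lem:model}
Up to dimensional constants, every model operator has an admissible kernel and satisfies \eqref{eq:test}. Moreover $T^*1=0$. If $t_i=\omega(2^{-i})$, the kernel satisfies the standard continuity estimate with modulus $C\omega$.
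\end{lemma}

\begin{proof}
In the size and continuity estimates at $(x,y)$, only blocks of radius comparable to $|x-y|$ whose host contains $y$ take part. There are boundedly many of these. Admissibility thus follows from Lemma~\ref{lem:block}.

If one variable moves by $u\varrho$ in any direction, the kernel of a block changes by at most $C\varrho^{-d}t_i\min(1,2^iu)$. For $t_i=\omega(2^{-i})$, monotonicity and subadditivity give $t_i\min(1,2^iu)\le2\omega(u)$.

Let $Q$ be a cube of side $\ell$. The blocks of radius greater than $\ell$ contribute at most $C|Q|(\ell+\dist(x,Q))^{-d}$ to $T1_Q(x)$. For the others,
\[
 \big|T^{\le\ell}1_Q-1_QT^{\le\ell}1\big|\le C\sum_{2^j\le\ell}1_{\{\dist(\cdot,\partial Q)\le3\cdot2^j\}} .
\]
Both bounds have $L^2$ norm at most $C|Q|^{1/2}$, and $|T^{\le\ell}1|\le1$. The same argument applies to $T^*$, since every block has $S^*1=0$.
\end{proof}

\subsection{Changing $T1$}
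The next lemma modifies $T1$ and leaves a given matrix element of $T$ almost unchanged.

\begin{lemma}\label{lem:insert}
Let $T$ be a model operator, and let $b\in\mathcal S$ be non-zero with $|T1+tb|\le1$ for $0\le t\le1$. Let $f,g\in L^2(Q_0)$ have mean zero, and let $0<\zeta<\frac12$. There are finitely many disjoint cubes $R\subset Q_0$, of total measure $\kappa\ge1-\zeta$, and a model operator $T'$ such that
\[
 T'1=\sum_R(T1+b)_R,\qquad|\pair{T'f'}{g'}-\kappa\pair{Tf}g|\le\zeta\|f\|\|g\|,
\]
where $f'=\sum_Rf_R$ and $g'=\sum_Rg_R$. If all $t_i=1$ and $\Gamma\ge\|b\|_{C^3}+1/\zeta$, then all the cubes satisfy $\ell(R)\ge2^{-2^{C\Gamma}}$.
\end{lemma}

\begin{proof}
Let $B=\|b\|_{C^3}$, and let $i_0$ be a large integer to be chosen. Take the least $i_1\ge i_0$ with $\sum_{i=i_0}^{i_1}t_i\ge B$. Put $w_i=t_i/\sum_{m=i_0}^{i_1}t_m$, so that $\sum_iw_i=1$ and $w_iB\le t_i$.

Let $L=2^{i_1+5}$ and $\mathcal J_1=\{Q_0\}$. Cut each $J\in\mathcal J_a$ into $L^d$ equal cubes, and select one of them that has a vertex at the centre of $J$. The selected cubes form $\mathcal R_a$ and have side $L^{-a}$. The others form $\mathcal J_{a+1}$. Stop after $G=\lceil L^d\log(1/\zeta)\rceil$ generations. The selected cubes then have total measure $\kappa=1-(1-L^{-d})^G\ge1-\zeta$. Define
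\[
 T'=\sum_RT_R+\sum_{a=1}^G\sum_{i=i_0}^{i_1}w_iA_{a,i},\qquad A_{a,i}=\sum_{R\in\mathcal R_a}(S_{2^i}[b])_R .
\]

The new blocks attached to $R\in\mathcal R_a$ have their hosts inside the corresponding $J\in\mathcal J_a$, and their radii lie strictly between $L^{-a}$ and $L^{1-a}$. The blocks of $T_R$ have their hosts inside $R$. Hence hosts of equal size are disjoint.

Each partial sum $(T')^{\le\varrho}1$ vanishes outside the selected cubes. On a selected cube $R$, it is a copy either of a partial sum for $T$, or of $T1+tb$ with $0\le t\le1$. Thus $T'$ is a model operator, and $T'1$ is as claimed.

We have $\pair{\sum_RT_Rf'}{g'}=\kappa\pair{Tf}g$, so it remains to estimate the new blocks. Let $f_m=\sum_{R\in\mathcal R_m}f_R$, and define $g_m$ similarly. These functions have mean zero on all dyadic subcubes of $Q_0$ of side $L^{-m}$.

By the supports, $\pair{A_{a,i}f_m}{g_{m'}}=0$ unless $m,m'\ge a$. The kernel of $A_{a,i}$ is $CB$ times an admissible kernel with boundedly many scales, all comparable to $2^iL^{-a}$. Apply \eqref{eq:R} once on each side and take the geometric mean. This gives
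\[
 |\pair{A_{a,i}f_m}{g_{m'}}|\le CB\,2^{-\eps i}\,2^{-\eps(m-a)/2}\,2^{-\eps(m'-a)/2}\|f_m\|\|g_{m'}\| .
\]
The sum over $a,m,m',i$, with the weights $w_i$, is at most $CB2^{-\eps i_0}\|f\|\|g\|$. Choose $i_0$ minimal so that $CB2^{-\eps i_0}\le\zeta$ and $2^{i_0}\ge4\sqrt d$. If all $t_i=1$, then $i_1\le C\Gamma$, and the bound on $\ell(R)\ge L^{-G}$ follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}
Fix a non-zero $g_0\in\mathcal S$ with $|g_0|\le1$, and start with $T^{(0)}=0$ and $f_0=0$. We construct model operators $T^{(k)}$ and real functions $f_k,g_k$ such that
\[
 T^{(k)}1=0,\qquad\int f_k=0,\qquad\|f_k\|^2\le k,\qquad g_k\in\mathcal S,\qquad|g_k|\le1 .
\]
Put $p_k=\pair{T^{(k)}f_k}{g_k}$ and $\gamma_k=\|g_k\|^2$. Let $\zeta=\zeta_k=2^{-k-4}\gamma_0$. The passage from $k$ to $k+1$ has three steps.

\emph{Step 1.} Apply Lemma~\ref{lem:insert} to $T^{(k)},f_k,g_k$ with $b=g_k$. We get $T',f',g'$ and $\kappa$, with $T'1=g'$. Put $f''=f'+1_{Q_0}$. Then $\|f''\|^2\le k+1$, and
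\[
 \pair{T'f''}{g'}=\pair{T'f'}{g'}+\|g'\|^2\ge\kappa(p_k+\gamma_k)-\zeta\sqrt k .
\]

\emph{Step 2.} Give the $2^d$ children $P$ of $Q_0$ signs $\sigma_P=\pm1$ that sum to zero. Put
\[
 \tilde T=\sum_P\sigma_PT'_P,\qquad\tilde f=\sum_P\sigma_Pf''_P,\qquad\tilde g=\sum_Pg'_P .
\]
The norms of the functions and the pairing are unchanged, and now $\int\tilde f=0$. Also $\tilde T$ is a model operator, with $\tilde T1\in\mathcal S$ and $|\tilde T1|\le1$.

\emph{Step 3.} Apply Lemma~\ref{lem:insert} to $\tilde T,\tilde f,\tilde g$ with $b=-\tilde T1$. This defines $T^{(k+1)},f_{k+1},g_{k+1}$ and $\kappa'$, with $T^{(k+1)}1=0$.

We have $\gamma_{k+1}=\kappa\kappa'\gamma_k$, so that $\gamma_k\ge\gamma_0/2$ for all $k$. Moreover,
\[
 \frac{p_{k+1}}{\gamma_{k+1}}\ge\frac{p_k}{\gamma_k}+1-\frac{2\zeta_k\sqrt{k+1}}{\gamma_{k+1}}\ge\frac{p_k}{\gamma_k}+\frac12 .
\]
Hence $p_k\ge k\gamma_0/4$ and $\|T^{(k)}\|\ge\gamma_0\sqrt k/4$. Together with Lemma~\ref{lem:model}, this proves part (2).

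For part (1), let $\Gamma$ bound the $C^3$ norms of the current $g$ and $T1$, the number $1/\zeta$, and the reciprocal of the smallest radius. Each of the three steps replaces $\Gamma$ by at most $2^{2^{C\Gamma}}$. Therefore $T^{(k)}$ has $N_k$ scales with $\log^*N_k\le Ck$. Given $N$, take the largest $k$ with $N_k\le N$. \qed

\begin{remark}
Place the operators $T^{(k)}$ on disjoint translates of $Q_0$ and add them. The proof of Lemma~\ref{lem:model} applies to the sum. We obtain a single operator, defined on bounded functions of compact support, that satisfies the kernel conditions, \eqref{eq:test} and $T1=T^*1=0$, and is unbounded on $L^2(\R^d)$.
\end{remark}

\begin{remark}\label{rem:sphere}
Let $0<n\le d-1$, and let $\mu$ be an Ahlfors regular measure of dimension $n$ on the unit sphere. No line meets the sphere in three points. Hence any Borel kernel on the sphere with the size bound extends, line by line using bump functions, to a constant multiple of an admissible kernel.

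Let $S$ have the positive kernel $\sum_{j=-N}^{-1}\eta(2^{-j}(x-y))|x-y|^{-n}$. For a Borel function $e$ with values $\pm1$, put $Tf=eS(ef)$. Then $\|T\|=\|S\|\approx N$ for large $N$. We have $\|T1_Q\|\le C_N\mu(Q)$, which gives \eqref{eq:test} when $\mu(Q)$ is small.

The operator $S$ is compact, and the indicators of cubes form a precompact set in $L^2(\mu)$. So $\sup_Q\|T1_Q\|\to0$ as $e\to0$ weakly, and \eqref{eq:test} holds for a suitable $e$. Thus the trivial bound $CN$ is sharp for $n\le d-1$.
\end{remark}

\section{Antisymmetric kernels}\label{sec:anti}

Theorem~\ref{thm:wolff} follows from a cubic inequality that is valid for all measures.

\begin{proposition}\label{prop:cubic}
If $K$ is admissible and antisymmetric, then every finite measure $\nu$ satisfies
\[
 \int\Big|\int K(x,y)\,d\nu(y)\Big|^2d\nu(x)\le CW(\nu).
\]
\end{proposition}

\begin{proof}
Assume that $W(\nu)<\infty$. In this proof, norms and pairings are those of $L^2(\nu)$. Put $\theta_j(x)=2^{-jn}\nu(B(x,2^j))$. The functions $V_j$ of Proposition~\ref{prop:smooth} satisfy $V_j\le C\sum_{i\le j+2}2^{(i-j)(n-\beta)}\theta_i$. Therefore
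\begin{equation}\label{eq:W}
 \sum_j\|V_j\|^2\le C\sum_j\|\theta_j\|^2\le CW(\nu).
\end{equation}
Let $F_j=\int K_j(\cdot,y)\,d\nu(y)$, and define $F_j^\tau$ in the same way from $K_j^\tau$. We claim that
\begin{equation}\label{eq:F}
 \|F_j-F_j^\tau\|\le C\tau^\eps\|V_j\| .
\end{equation}

To see this, let $j=0$ and $u=F_0-F_0^\tau$. Partition $\R^d$ into cubes $P$ of diameter $1$, and put $w_P=\int_PV_0^2\,d\nu$. Since $V_0\ge\nu(P)$ on $P$, we have
\[
 \nu(P)\le w_P^{1/3},\qquad\int_PV_0\,d\nu\le w_P^{2/3}.
\]
Below, $P'$ and $P''$ range over the boundedly many cubes within distance $3$ of $P$. On $P$ we have $|u|\le C\sum_{P''}w_{P''}^{1/3}$. Proposition~\ref{prop:smooth} with $f=1_{P'}$ and $g=1_P\bar u$ gives
\[
 \int_P|u|^2d\nu\le C\tau^{2\eps}\sum_{P',P''}(w_Pw_{P'}w_{P''})^{1/3}.
\]
Summing over $P$ proves \eqref{eq:F}.

Now let $i=j-k$ with $k\ge0$, and let $\tau=2^{-2-k/2}$. By antisymmetry and the Lipschitz bound for $K_j^\tau$,
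\[
 |\pair{F_i}{\bar F_j^\tau}|=\frac12\Big|\iint K_i(x,y)\big(\bar F_j^\tau(x)-\bar F_j^\tau(y)\big)\,d\nu\,d\nu\Big|\le C\tau^{-1}2^{-k}\int\theta_{i+2}\,\theta_{j+3}\,d\nu .
\]
Since $|F_i|\le C\theta_{i+2}$, this and \eqref{eq:F} give
\[
 |\pair{F_i}{\bar F_j}|\le C2^{-\eps k/2}\|\theta_{i+2}\|\big(\|V_j\|+\|\theta_{j+3}\|\big).
\]
Sum over $i\le j$ and use \eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wolff}]
There are finitely many dyadic systems such that every ball lies in a cube of comparable size from one of them. In each system, the hypothesis gives
\[
 \sum_{Q\subseteq R}\frac{\mu(Q)^3}{\ell(Q)^{2n}}\le CW(\mu|_R)\le CA^2\mu(R).
\]
Let $h\ge0$ be bounded with compact support. Summing over the cubes of all these systems and using \eqref{eq:carleson} with $p=3$, we get
\[
 W(h\mu)\le C\sum_Q\ave h_Q^3\frac{\mu(Q)^3}{\ell(Q)^{2n}}\le CA^2\|h\|_{L^3(\mu)}^3 .
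\]
Let $f,g\ge0$ be two such functions with norm $1$ in $L^3(\mu)$. Proposition~\ref{prop:cubic}, applied to $(f+g)\mu$ and to $g\mu$, gives
\[
 \int|Tf|^2g\,d\mu\le2\int|T(f+g)|^2(f+g)\,d\mu+2\int|Tg|^2g\,d\mu\le CA^2 .
\]
Taking the supremum over $g$, we obtain $\|Tf\|_{L^3(\mu)}\le CA$. By linearity and density, $T$ is bounded on $L^3(\mu)$. Since $T^*=-T$, it is also bounded on $L^{3/2}(\mu)$, and interpolation gives the remaining exponents.
\end{proof}

\end{document}
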